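\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\topic}[1]{\medskip\noindent{\bf #1 }\nopagebreak}
\newcommand{\e}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Mixing with non-degenerate saddles]{A short construction of mixing surface flows with non-degenerate saddles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chaika and Wright that a closed surface of genus 5 carries a smooth, area preserving, mixing flow with only non-degenerate fixed points and no saddle connections. The proof works in every genus $g\geq 4$.
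\end{abstract}

\maketitle

\section{Introduction}

\topic{Motivation and main result.}
In 1975 Kochergin produced smooth mixing flows on surfaces by using degenerate fixed points \cite{Ko}, and Katok, Sinai and Stepin asked whether mixing can occur when every fixed point is a non-degenerate saddle \cite{KSS}. Typically it does not, by theorems of Scheglov in genus 2 and Ulcigrai in general \cite{Sc,Ul}. Chaika and Wright answered the question by constructing a mixing example in genus 5 \cite{CW}. Their theorem is the case $g=5$ of the following.

\begin{thm}\label{T:main}
For every $g\geq4$, the closed orientable surface of genus $g$ carries a $C^\infty$ flow that preserves a smooth area form, is mixing, and has no saddle connections. The flow has $2g-2$ fixed points, all non-degenerate.
\end{thm}

Here a fixed point is non-degenerate if the linearization of the vector field there is invertible. A saddle connection is a non-constant orbit that tends to fixed points, possibly equal, in both time directions.

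Our aim is a simple proof. It uses only basic facts about continued fractions, the Denjoy--Koksma inequality and the ergodic theorems.

\topic{The mechanism for mixing.}
As in Kochergin's work, mixing comes from shearing: an orbit that passes closer to a saddle than its neighbor does falls behind. Passages on opposite sides of a saddle have opposite effects, and these usually cancel.

The way around this is due to Chaika and Wright. They take a four-sheeted branched cover of a torus, built by the slit construction of Veech, Katok and Sataev \cite{Ve,Ka,Sa}. The flow is ergodic, but on each time scale it has two almost invariant halves. An orbit in one half passes one saddle mostly on the left and another mostly on the right. If the two saddles slow the flow by different amounts, a net shear remains. We keep this idea, and also their way of lengthening the slit along a sparse sequence of large partial quotients whose reciprocals have infinite sum.

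\topic{What is simpler.}
The proof departs from \cite{CW} in four ways.
\begin{enumerate}
\item The slit is $[-\beta,\beta)$, and we lengthen it at both ends. Its midpoint then serves as a branch point, so we can work on the final surface from the start. A reflection reduces ergodicity of the four-sheeted cover to a statement about one slit.
\item That statement follows from the weak convergence to zero of an explicit sequence of step functions. No Borel--Cantelli argument or study of generic points is needed.
\item We never differentiate the roof function $f$ along orbits. The difference $f(x+d)-f(x)$ is integrable, unlike $f'$, so every error term can be bounded in $L^1$ and removed by Markov's inequality. This replaces the pointwise estimates on Birkhoff sums of $f'$ and $f''$.
\item We do not follow sheared curves. We show that a tiny horizontal displacement at time $0$ becomes a prescribed time shift at time $t$. Correlations are therefore asymptotically invariant under time shifts, and the mean ergodic theorem gives mixing.
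\end{enumerate}

\topic{Some related work.}
Growth of order $n\log n$ for Birkhoff sums of $1/x$ is the basis of the theorem of Sinai and Khanin on asymmetric singularities \cite{SK}. The argument in (4) is in the spirit of the work of Marcus and Ratner on horocycle flows \cite{Ma,Ra}. Coboundary criteria for step functions go back to Veech \cite{Ve} and were completed by Guenais and Parreau \cite{GP}; we prove directly the one case we need. A general method of realizing suspension flows on surfaces is in \cite[Section 7]{CF}; here an explicit formula suffices. Fayad, Kanigowski and Zelada have adapted the construction of \cite{CW} to obtain a non-mixing flow with asymmetric singularities \cite{FKZ}. Our construction says nothing about genus 3, or about genus 2, which is posed as a problem in \cite{CW}.

\topic{Organization.}
Sections \ref{S:cf} and \ref{S:alpha} fix the rotation, and Section \ref{S:skew} defines a skew product over it. Section \ref{S:sums} proves the shearing estimate and Section \ref{S:erg} proves ergodicity. Section \ref{S:mix} combines them to show that a suspension flow is mixing, and Section \ref{S:surface} realizes this flow on a surface.

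\topic{Notation.}
We identify $S^1=\bR/\bZ$ with $[-\frac12,\frac12)$, and write $\|x\|$ for the distance from $x$ to $\bZ$. The symbol $S_Nh$ denotes the Birkhoff sum of $h$ with $N$ terms. It is taken over the rotation $Rx=x+\alpha$ if $h$ is a function on $S^1$, and over the skew product $T$ if $h$ is a function on its domain $X$.

\section{Facts about rotations}\label{S:cf}

Let $\alpha=[0;a_1,a_2,\ldots]$ be irrational, with convergents $P_i/Q_i$. We use the following classical facts; see \cite{Kh} for the first three and \cite{He} for the last.

\begin{thm}\label{T:cf}
For every $i\geq1$:
\begin{enumerate}
\item $Q_{i+1}=a_{i+1}Q_i+Q_{i-1}$.
\item $(Q_i+Q_{i+1})^{-1}<(-1)^i(Q_i\alpha-P_i)<Q_{i+1}^{-1}$.
\item $\|j\alpha\|\geq|Q_i\alpha-P_i|$ for all integers $j$ with $0<|j|<Q_{i+1}$.
\item (Denjoy--Koksma) If $h:S^1\to\bR$ has bounded variation, then $|S_{Q_i}h-Q_i\int h|\leq\Var h$ at every point.
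\end{enumerate}
\end{thm}

\section{The numbers $\alpha$ and $\beta$}\label{S:alpha}

For $k\geq1$ let $i_k=(k+1)!$. Define $\alpha$ by setting $a_{i_k+1}=k+20$ and all other partial quotients equal to $1$. Put
\[
q_k=Q_{i_k},\qquad \delta_k=q_k\alpha-P_{i_k},\qquad \e_k=q_k\delta_k .
\]
Since $i_k$ is even, $\delta_k>0$. For $k\geq0$ put
\[
m_k=2(q_1+\cdots+q_k),\qquad \beta_k=2(\delta_1+\cdots+\delta_k),\qquad \beta=\lim_{k\to\infty}\beta_k,
\]
so that $\beta_k\equiv m_k\alpha \pmod 1$.

\begin{lem}\label{L:alpha}
These numbers have the following properties.
\begin{enumerate}
\item $\e_k<\frac1{20}$, $\e_k\to0$ and $\sum\e_k=\infty$.
\item $\log(1/\delta_k)\sim\log q_k$ and $\log q_k=o(\log q_{k+1})$.
\item $m_k\leq3q_k$, $\beta-\beta_k\leq3\delta_{k+1}$ and $\beta<\frac14$.
\item $\|j\alpha\|\geq\delta_k$ whenever $0<|j|\leq q_k/(2\e_k)$.
\item If $Q=Q(n)$ is the largest $Q_i\leq n/\log n$, then $Q=o(n)$ and $\log Q\sim\log n$.
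\item $\beta\notin\bQ+\bQ\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
Theorem \ref{T:cf} gives $\frac1{k+22}<\e_k<\frac1{k+20}$, hence (1). It also gives $q_{k+1}>20q_k$, so $\delta_{k+1}<\delta_k/10$, and (3) follows by summing geometric series. Since $Q_{i_k+1}>1/(2\delta_k)=q_k/(2\e_k)$, Theorem \ref{T:cf}(3) gives (4).

Only $O(\log i)$ of the first $i$ partial quotients differ from $1$, and each is $O(\log i)$. Hence $\log Q_i$ lies between two positive multiples of $i$ for $i\geq 2$, and $\log Q_{i+1}\sim\log Q_i$. This gives (2) and (5).

Finally, suppose $a\beta\equiv b\alpha\pmod 1$ for integers $a\geq1$ and $b$. Then $a(\beta-\beta_k)\equiv(b-am_k)\alpha$, and for large $k$ part (4) applies to $j=b-am_k$. So $\delta_k\leq3a\delta_{k+1}$ for all large $k$, contradicting (2).
\end{proof}

\section{The skew product and its approximations}\label{S:skew}

For $I\subset S^1$, let $e_I$ be the function equal to $-1$ on $I$ and $1$ elsewhere. In genus 5 we use the two functions
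\[
\varphi=e_{[-\beta,\beta)},\qquad \psi=e_{[0,\beta/2)} .
\]
For general $g\geq4$ we keep $\varphi$, let $\gamma=\beta/2$ if $g$ is odd and $\gamma=\beta$ if $g$ is even, and take
\[
\psi=e_{[0,\gamma)}\prod_{3\leq j\leq g/2}e_{[-\beta/j,\,\beta/j)} .
\]
Let $B$ be the set of points where $\varphi$ or $\psi$ jumps. It consists of $g-1$ rational multiples of $\beta$. At $0$, the function $\psi$ jumps and $\varphi$ does not.

Let $X=S^1\times\{\pm1\}^2$, with Haar probability measure $\lambda$. We write its points as $p=(x,\sigma)$ with $\sigma=(\sigma_1,\sigma_2)$, and abbreviate $(x+d,\sigma)$ to $p+d$. The skew product
\[
T(x,\sigma)=\big(x+\alpha,\ \sigma_1\varphi(x),\ \sigma_2\psi(x)\big)
\]
preserves $\lambda$.

\topic{Towers.}
Let $\varphi_k=e_{[-\beta_k,\beta_k)}$. By Lemma \ref{L:alpha}(3),
\begin{equation}\label{E:close}
\varphi=\varphi_k\ \text{ outside a set of measure at most }6\delta_{k+1}.
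\end{equation}
For $k\geq1$, the arcs $I_{k,j}=[j\alpha,j\alpha+\delta_k)$ with $|j|\leq m_k$ are pairwise disjoint, by Lemma \ref{L:alpha}(1),(3),(4). Let $W_k$ be the union of the two towers
\[
I_{k,a+1}\cup\cdots\cup I_{k,a+q_k},\qquad a=m_{k-1}\ \text{ and }\ a=-m_k .
\]
The integral of $h$ over such a tower is the integral of $S_{q_k}h$ over $I_{k,a+1}$. So Denjoy--Koksma gives, for any $h$ of bounded variation,
\begin{equation}\label{E:tower}
\Big|\int_{W_k}h-2\e_k\int h\Big|\leq2\delta_k\Var h .
\end{equation}
Define $u_0=1$ and $u_k=u_{k-1}e_{W_k}$. The step function $u_k$ takes the values $\pm1$ and has at most $2m_k\leq6q_k$ jumps.

\begin{prop}\label{P:u}
The functions $u_k$ have the following properties.
\begin{enumerate}
\item $u_k(x)u_k(x+\alpha)=\varphi_k(x)$.
\item $\displaystyle\int_{-1/2}^{1/2}\frac{|u_k(x)-\sgn x|}{|x|}\,dx=o(\log q_k)$.
\item $\int hu_k\to0$ for every step function $h$.
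\end{enumerate}
\end{prop}

By (1) and \eqref{E:close}, the level sets of $\sigma_1u_k(x)$ are almost invariant under $T$. Part (2) will give shearing, and part (3) will give ergodicity.

\begin{proof}
(1) The symmetric difference of a tower and its preimage under $R$ is $I_{k,a}\cup I_{k,a+q_k}=[a\alpha,a\alpha+2\delta_k)$. For our two values of $a$, this arc is $[\beta_{k-1},\beta_k)$ or $[-\beta_k,-\beta_{k-1})$. Thus $e_{W_k}(x)e_{W_k}(x+\alpha)=\varphi_{k-1}(x)\varphi_k(x)$, and (1) follows by induction.

(2) We have $[-\delta_k,0)=I_{k,-q_k}$ and $[0,\delta_k)=I_{k,0}$. When $k=1$, the first of these arcs belongs to $W_k$ and the second does not. When $k\geq2$, neither does. By induction, $u_k(x)=\sgn x$ for $0<|x|<\delta_k$.

So for $k\geq2$, if $u_k(x)\neq\sgn x$ and $x\neq0$, then either $|x|\geq\delta_{k-1}$, or else $x\in W_k$ and $|x|\geq\delta_k$. Let $h(x)=1/|x|$ for $|x|\geq\delta_k$ and $h(x)=0$ otherwise. Then $\int h\leq2\log(1/\delta_k)$ and $\Var h\leq4/\delta_k$. By \eqref{E:tower}, the integral in (2) is at most
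\[
4\log(1/\delta_{k-1})+2\int_{W_k}h\leq4\log(1/\delta_{k-1})+8\e_k\log(1/\delta_k)+16 .
\]
This is $o(\log q_k)$ by Lemma \ref{L:alpha}(1),(2).

(3) Put $c_k=\int hu_k$. Applying \eqref{E:tower} to $hu_{k-1}$, whose variation is $O(q_{k-1})=o(q_k)$, we get
\[
c_k=c_{k-1}-2\int_{W_k}hu_{k-1}=(1-4\e_k)c_{k-1}+o(\e_k).
\]
So for any $\eta>0$ we have $|c_k|-\eta\leq(1-4\e_k)(|c_{k-1}|-\eta)$ for all large $k$. Since $\sum\e_k=\infty$, it follows that $\limsup|c_k|\leq\eta$.
\end{proof}

\section{Birkhoff sums and shearing}\label{S:sums}

Fix a function $L:S^1\to[0,\infty]$ that equals $-2\log\|x\|$ plus a Lipschitz function. A particular $L$ will be chosen in Section \ref{S:surface}. The roof function is
\begin{equation}\label{E:roof}
f(x,\sigma)=1+(2+\sigma_1)L(x)+2\sum_{b\in B\setminus\{0\}}L(x-b).
\end{equation}

In this section all asymptotics are as $n\to\infty$. With $Q=Q(n)$ as in Lemma \ref{L:alpha}(5), define
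\[
\ell_n(x)=\frac1{x\log n}\ \text{ if }\ \frac1Q\leq|x|\leq\frac14,\qquad \ell_n(x)=0\ \text{ otherwise}.
\]

\begin{lem}\label{L:sums}
Uniformly on $S^1$ and for $0\leq N\leq n$,
\[
S_N\ell_n=o(n)\qquad\text{and}\qquad S_N|\ell_n|=2N+o(n).
\]
\end{lem}

\begin{proof}
Let $h\geq0$ be the positive or the negative part of $\ell_n$. Then $\int h=\log(Q/4)/\log n\to1$ and $\Var h=2Q/\log n$. The sum $S_Nh$ lies between the sums over $\lfloor N/Q\rfloor$ and $\lfloor N/Q\rfloor+1$ blocks of length $Q$. By Denjoy--Koksma,
\[
\Big|S_Nh-N\int h\Big|\leq Q\int h+\Big(\frac nQ+1\Big)\Var h=o(n).
\]
So $S_Nh=N+o(n)$ for both parts.
\end{proof}

\begin{lem}\label{L:diff}
Fix $c\in\bR$ and let $d=c/(n\log n)$. Then
\[
\int\big|n\big(L(x+d)-L(x)\big)+2c\,\ell_n(x)\big|\,dx\to0 .
\]
\end{lem}

\begin{proof}
Assume $c\neq0$. A Lipschitz function contributes $O(n|d|)=o(1)$, so we may take $L=-2\log\|x\|$ and ignore the region $|x|>\frac14$. For $\frac1Q\leq|x|\leq\frac14$ we have $d/x\to0$ uniformly, so
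\[
n\log(1+d/x)=(1+o(1))\,c\,\ell_n(x).
\]
As $\|\ell_n\|_1\leq2$, this region contributes $o(1)$. On $|x|<\frac1Q$, the substitution $x=sd$ gives the contribution
\[
2n|d|\int_{|s|<1/(Q|d|)}\big|\log|1+1/s|\big|\,ds
=O\Big(\frac{\log(n\log n/Q)}{\log n}\Big)=o(1),
\]
because the integrand is locally integrable and is $O(1/|s|)$ at infinity.
\end{proof}

\begin{thm}\label{T:shear}
Fix $c\in\bR$ and let $d=c/(n\log n)$. For large $n$, define $k$ by $q_k\leq n<q_{k+1}$, and set
\[
\tau_n(x,\sigma)=\sigma_1u_k(x),\qquad H_np=p+\tau_n(p)d .
\]
There are sets $G_n\subset X$ with $\lambda(G_n)\to1$ such that $H_n$ is injective and measure preserving on $G_n$ and, uniformly for $p\in G_n$ and $0\leq N\leq n$,
\begin{gather}
T^N(H_np)=T^Np+\tau_n(p)d,\label{E:together}\\
S_Nf(H_np)=S_Nf(p)-4cN/n+o(1).\label{E:shear}
\end{gather}
\end{thm}

\begin{proof}
Let $D^\pm(p)=f(p\pm d)-f(p)$. Since $n\geq q_k$, Proposition \ref{P:u}(2) shows that $\ell_n-u_k|\ell_n|\to0$ in $L^1$. Together with Lemma \ref{L:diff}, this gives
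\begin{equation}\label{E:D}
nD^\pm(p)=\mp2c\Big(\tau_n(p)|\ell_n(x)|+2\sum_{b\in B}\ell_n(x-b)\Big)+E_n^\pm(p),
\end{equation}
where $E_n^\pm\to0$ in $L^1(\lambda)$. Choose positive $\eta_n\to0$ with $\|E_n^+\|_1+\|E_n^-\|_1\leq\eta_n^2$. Let $G_n$ be the set of $p=(x,\sigma)$ such that
\begin{enumerate}
\item[(a)] $x$ is not within $|d|$ of a jump of $u_k$;
\item[(b)] $x+j\alpha$ is not within $|d|$ of $B$ for $0\leq j<n$;
\item[(c)] $\varphi(x+j\alpha)=\varphi_k(x+j\alpha)$ for $0\leq j<n$;
\item[(d)] $S_n(|E_n^+|+|E_n^-|)(p)\leq\eta_nn$.
\end{enumerate}
These conditions fail on sets of measure at most $12q_k|d|$, $2gn|d|$, $6\e_{k+1}$ and $\eta_n$ respectively. The third bound uses \eqref{E:close} and $n<q_{k+1}$, and the fourth is Markov's inequality. Hence $\lambda(G_n)\to1$.

The map $H_n$ is a piecewise translation. If two distinct points have the same image, then $u_k$ has a jump between them, within $|d|$ of one of them. So (a) makes $H_n$ injective, and therefore measure preserving, on $G_n$.

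Let $p\in G_n$ and let $\pm$ be the sign of $\tau_n(p)$. Condition (b) gives \eqref{E:together}, and thus $S_Nf(H_np)-S_Nf(p)=S_ND^\pm(p)$. By (c) and Proposition \ref{P:u}(1), $\tau_n(T^jp)=\tau_n(p)$ for $0\leq j\leq n$. Summing \eqref{E:D} along the orbit, and using (d) and Lemma \ref{L:sums}, we obtain
\[
nS_ND^\pm(p)=\mp2c\,\tau_n(p)\cdot2N+o(n)=-4cN+o(n).\qedhere
\]
\end{proof}

\section{Ergodicity}\label{S:erg}

Call a function on $S^1$ a \emph{coboundary} if it equals $w(x)w(x+\alpha)$ almost everywhere, for some measurable $w:S^1\to\{\pm1\}$. Products and translates of coboundaries are coboundaries. So is the reflection of a coboundary under $x\mapsto-x$, as one sees by replacing $w(x)$ with $w(\alpha-x)$.

\begin{lem}\label{L:cob}
The function $\varphi$ is not a coboundary.
\end{lem}

\begin{proof}
Suppose $\varphi(x)=w(x)w(x+\alpha)$, and write $q=q_{k+1}$. By Proposition \ref{P:u}(1), $wu_k$ takes the same value at $x$ and $x+\alpha$ unless $\varphi(x)\neq\varphi_k(x)$. By \eqref{E:close}, $\frac1qS_q(wu_k)=wu_k$ outside a set of measure at most $6\e_{k+1}$. Hence $\|\frac1qS_q(wu_k)\|_1\to1$.

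On the other hand, choose a step function $h$ with $\|w-h\|_1\leq\frac12$. By Denjoy--Koksma,
\[
\Big\|\frac1qS_q(wu_k)\Big\|_1\leq\frac12+\Big|\int hu_k\Big|+\frac{\Var(hu_k)}{q_{k+1}} .
\]
The right side tends to $\frac12$, by Proposition \ref{P:u}(3) and $\Var(hu_k)=O(q_k)$. This is a contradiction.
\end{proof}

\begin{prop}\label{P:erg}
The map $T$ is ergodic with respect to $\lambda$.
\end{prop}

\begin{proof}
Write a real invariant function as $w_0(x)+w_1(x)\sigma_1+w_2(x)\sigma_2+w_3(x)\sigma_1\sigma_2$. Each of the four terms is invariant. Since $R$ is ergodic, $w_0$ and all $|w_i|$ are constant. If $w_1$, $w_2$ or $w_3$ is non-zero, then $\varphi$, $\psi$ or $\varphi\psi$ respectively is a coboundary.

Lemma \ref{L:cob} excludes the first case. Each of $\psi$ and $\varphi\psi$ is almost everywhere $e_{[0,\gamma)}$ times an even function, so its product with its own reflection is $e_{[-\gamma,\gamma)}$. In the other two cases, therefore, $e_{[-\gamma,\gamma)}$ is a coboundary. If $\gamma=\beta$ this function is $\varphi$, and if $\gamma=\beta/2$ the product of its translates by $\pm\beta/2$ is $\varphi$. Either way Lemma \ref{L:cob} is contradicted.
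\end{proof}

\section{The suspension flow is mixing}\label{S:mix}

Let $C=\int f\,d\lambda$, so $1<C<\infty$. Let $\mu$ be the restriction of $C^{-1}d\lambda\,dy$ to
\[
Y=\{(p,y)\in X\times\bR:0\leq y<f(p)\}.
\]
The suspension flow is $F^t(p,y)=(T^Np,\ y+t-S_Nf(p))$, where $N$ is the unique integer for which this point lies in $Y$. It preserves $\mu$, and it is ergodic by Proposition \ref{P:erg}. Since $f:X\to[1,\infty]$ is continuous, the interior of $Y$ has full measure.

\begin{thm}\label{T:mix}
The flow $F^t$ is mixing.
\end{thm}

\begin{proof}
Let $\Phi$ and $\Psi$ be continuous, compactly supported functions on $X\times\bR$. Such functions are dense in $L^2(\mu)$, so it suffices to show that
\[
K(t)=\int\Phi\cdot(\Psi\circ F^t)\,d\mu
\]
tends to $\int\Phi\,d\mu\int\Psi\,d\mu$ as $t\to\infty$.

\topic{Claim.} For every $\theta\in\bR$ we have $K(t+\theta)-K(t)\to0$.

\medskip
Apply Theorem \ref{T:shear} with $c=C\theta/4$ and $n=\lfloor t\rfloor$. For $z=(p,y)\in Y$ write $\hat z=(H_np,y)$. Below, ``most $z$'' means all $z$ in a set of $\mu$-measure tending to $1$, and $o(1)$ denotes a quantity tending to $0$ in measure. The projection of $\mu$ to $X$ is absolutely continuous, so $p\in G_n$ for most $z$.

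Write $F^{t+\theta}z=(T^Np,y')$, where $y'=y+t+\theta-S_Nf(p)$. By Birkhoff's theorem, $N/n\to1/C<1$ for almost every $z$. So for most $z$ we have $N\leq n$, and \eqref{E:shear} reads $S_Nf(H_np)=S_Nf(p)-\theta+o(1)$. Combined with \eqref{E:together}, this gives
\begin{equation}\label{E:image}
\big(T^NH_np,\ y+t-S_Nf(H_np)\big)=\big(T^Np\pm d,\ y'+o(1)\big).
\end{equation}
Thus $\hat z$ is within $o(1)$ of $z$, and the point \eqref{E:image} is within $o(1)$ of $F^{t+\theta}z$. Both $z$ and $F^{t+\theta}z$ have distribution $\mu$, and the interior of $Y$ has full measure. Hence, for most $z$, both $\hat z$ and the point \eqref{E:image} lie in $Y$, and the latter is then $F^t\hat z$.

Let $Y_t$ be the set of $z\in Y$ with $p\in G_n$ and $\hat z\in Y$. Then $\mu(Y_t)\to1$, and $z\mapsto\hat z$ is injective and measure preserving on $Y_t$. Since $\Phi$ and $\Psi$ are bounded and uniformly continuous,
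\[
K(t+\theta)=\int_{Y_t}\Phi(\hat z)\Psi(F^t\hat z)\,d\mu(z)+o(1)=K(t)+o(1).
\]
This proves the claim.

Now fix $A>0$ and put $\Psi_A=\frac1A\int_0^A\Psi\circ F^\theta\,d\theta$. Averaging the claim over $\theta\in[0,A]$, by dominated convergence, gives $K(t)-\int\Phi\cdot(\Psi_A\circ F^t)\,d\mu\to0$. Therefore
\[
\limsup_{t\to\infty}\Big|K(t)-\int\Phi\,d\mu\int\Psi\,d\mu\Big|\leq\|\Phi\|_2\,\Big\|\Psi_A-\int\Psi\,d\mu\Big\|_2 .
\]
By the mean ergodic theorem, the right side tends to $0$ as $A\to\infty$.
\end{proof}

\section{A smooth flow with non-degenerate fixed points}\label{S:surface}

We finish by proving Theorem \ref{T:main}.

\topic{The surface.}
Form a flat torus from $S^1\times[-\frac12,\frac12]$ by gluing $(x,\frac12)$ to $(x+\alpha,-\frac12)$. Take four copies, labelled by $\sigma\in\{\pm1\}^2$, and cut each along the circle $y=0$. For $x\notin B$, glue the lower side of the cut at $x$ in copy $\sigma$ to the upper side at $x$ in copy $(\sigma_1\varphi(x),\sigma_2\psi(x))$. The result is a four-sheeted cover of the torus punctured at $B\times\{0\}$.

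A small loop around $(b,0)$ multiplies $\sigma$ by the jump of $(\varphi,\psi)$ at $b$, which has order two. So the cover extends to a closed oriented surface $M$ with two branch points over each $(b,0)$. At each branch point $P$ there is a chart $w=\xi+i\eta$ with $w^2=(x-b)+iy$. By the Riemann--Hurwitz formula, $\chi(M)=-2|B|=2-2g$.

At $0$ only $\psi$ jumps. The two branch points over $(0,0)$ are therefore distinguished by the value of $\sigma_1$ just below the cut. Give them the weights $c_P=2+\sigma_1$, and give every other branch point the weight $c_P=2$.

\topic{The flow.}
Choose $r_0\in(0,\frac14)$ so that the closed discs of radius $r_0$ about the points $(b,0)$ are disjoint. Let $\kappa:[0,\infty)\to[0,1]$ be smooth, equal to $1$ near $0$ and to $0$ on $[r_0,\infty)$. Define $\rho=1+c_P\,\kappa(|w|^2)/|w|^2$ on the disc $|w|^2<r_0$ about each $P$, and $\rho=1$ elsewhere. Set
\[
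\omega=\rho\,dx\wedge dy,\qquad V=\rho^{-1}\partial_y .
\]
Near $P$ these are
\[
\omega=4(|w|^2+c_P)\,d\xi\wedge d\eta,\qquad V=\frac{\eta\,\partial_\xi+\xi\,\partial_\eta}{2(|w|^2+c_P)} .
\]
So $\omega$ is a smooth area form on $M$, and $V$ is a smooth vector field whose zeros are the $2g-2$ branch points, all non-degenerate. The flow of $V$ preserves $\omega$ because $\iota_V\omega=-dx$ is closed.

\topic{Mixing.}
Identify $X$ with the union of the four circles $y=-\frac12$. The first return map to $X$ is $T$, and $\omega=dx\wedge dt$ along the flow. The return time $\int\rho\,dy$ is the function \eqref{E:roof} with
\[
L(x)=\int_{\bR}\frac{\kappa(r)}r\,dy,\qquad r=\sqrt{x^2+y^2},\quad |x|\leq\tfrac12 .
\]
This $L$ is non-negative and even. For $x\neq0$,
\[
L'(x)=-x\int_{\bR}\frac{dy}{r^3}+x\int_{\bR}\Big(\frac{\kappa'(r)}{r^2}+\frac{1-\kappa(r)}{r^3}\Big)dy=-\frac2x+O(1),
\]
since the last integrand vanishes for small $r$ and is $O(r^{-3})$. So $L$ equals $-2\log\|x\|$ plus a Lipschitz function, as Section \ref{S:sums} requires. With $\omega$ normalized, the flow of $V$ is isomorphic to $F^t$, and it is mixing by Theorem \ref{T:mix}. In particular $M$ is connected, so it has genus $g$.

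\topic{No saddle connections.}
A saddle connection would project to a vertical segment on the torus from $(b,0)$ to $(b',0)$, with $b,b'\in B$. Then $b'-b\equiv j\alpha\pmod1$ for some integer $j\geq1$. If $b=b'$, this contradicts the irrationality of $\alpha$. Otherwise $b'-b$ is a non-zero rational multiple of $\beta$, which contradicts Lemma \ref{L:alpha}(6). Theorem \ref{T:main} is proved. \qed

\end{document}
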